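\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathrm{II}}
\newcommand{\wt}{\widetilde}
\newcommand{\ovt}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Imp}{Imp}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
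\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of amenable inclusions of injective\\ von Neumann algebras with arbitrary centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\N\subset\M$ be an inclusion of injective type $\II_\infty$ von Neumann algebras with arbitrary centers, equipped with a trace-preserving conditional expectation of finite index. Its standard invariant determines a measured equivalence relation on the spectrum of the centers, and a field of rigid $C^*$-tensor categories with simple unit. We prove that the standard invariant classifies the inclusion when both are amenable. In type $\II_1$ one only has to add the restriction of the trace to $Z(\N)$. This covers all inclusions of index at most $4$. Conversely, whenever the equivalence relation is not amenable, the standard invariant is shared by non-isomorphic injective inclusions. The classification was known for factors, by Popa, and for finite depth inclusions with finite-dimensional centers.
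\end{abstract}

\tableofcontents

\section{Introduction}

The index of a subfactor \cite{Jon83a} is the first piece of a much finer datum, the standard invariant, which can be presented as a lattice of relative commutants, as a planar algebra or as a category of bimodules. The central theorem of the subject, due to Popa \cite{Pop94,Pop95,Pop99}, says that a hyperfinite subfactor with amenable standard invariant is determined by it. Tomatsu \cite{Tom21} later proved a version of this theorem for actions of amenable rigid $C^*$-tensor categories with simple unit.

The index also makes sense for conditional expectations between algebras that are not factors \cite{Kos86,BDH88,Pop95}. For finite-dimensional centers there is a theory of dimension \cite{GL19}, and Bischoff, Charlesworth, Evington, Giorgetti and Penneys \cite{BCEGP20} classified the hyperfinite $\II_1$ inclusions of finite depth by their standard invariant and a distortion matrix. For arbitrary centers, Giorgetti \cite{Gio21} showed that finite index expectations correspond to solutions of the conjugate equations. Every finite index inclusion with a given expectation thus has a planar algebra. It is natural to ask when this planar algebra determines the inclusion.

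With diffuse centers the question contains a second classification problem. If $\alpha_1,\dots,\alpha_n$ are automorphisms of $\N$, the inclusion $\{\bigoplus_i\alpha_i(x):x\in\N\}\subset M_n(\N)$ remembers the measured groupoid that they generate on the spectrum of $Z(\N)$. Actions of amenable groupoids on fields of injective factors were classified by Jones--Takesaki \cite{JT84}, Sutherland--Takesaki \cite{ST85} and Popa--Shlyakhtenko--Vaes \cite{PSV20}, building on \cite{CFW81,Ocn85}. In those works all the basic bimodules are invertible, while in Popa's theorem the centers are trivial. A general inclusion combines the two situations. The fibers of the algebras are linked by bimodules of varying index, and the categories seen from two linked fibers are only Morita equivalent.

In this work we treat the general case. The standard invariant of $(\N\subset\M,E)$ gives a countable nonsingular equivalence relation $\R$ on the spectrum $\Omega$ of $Z(\N)\oplus Z(\M)$. For almost every $\omega\in\Omega$ it also gives a rigid $C^*$-tensor category $\C_\omega$ with simple unit, which we call the local category. Our main result is the following.

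\begin{main}
Let $\N\subset\M$ be injective von Neumann algebras of type $\II_\infty$ with separable predual. Let $E:\M\to\N$ be a conditional expectation with finite index which preserves a normal faithful semifinite trace.
\begin{enumerate}
\item[(i)] If $\R$ and almost all $\C_\omega$ are amenable, then every other such inclusion with the same standard invariant is isomorphic to $(\N\subset\M,E)$. The hypothesis holds whenever $\Ind(E)\le4$.
\item[(ii)] If $\R$ is not amenable, then there are two non-isomorphic such inclusions with the standard invariant of $(\N\subset\M,E)$.
\end{enumerate}
The same holds in type $\II_1$, once the restriction of the trace to $Z(\N)$ is added to the invariant.
\end{main}

In particular, when the local categories are amenable, for example finite, the standard invariant is complete if and only if $\R$ is amenable. Part (i) follows from a uniqueness theorem for amenable tensor categories with non-simple unit (Theorem \ref{thm:cat}).

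We use the factor case of that uniqueness theorem as an input (Theorem \ref{thm:PT}), and we do not reprove it. Passing from finite subrelations to their union by means of approximate innerness is the idea behind the cohomology lemmas in \cite{JT84,ST85,PSV20}. Here approximate innerness, first studied for subfactors by Loi \cite{Loi96}, is deduced from uniqueness itself. Part (ii) uses Bernoulli shifts, as in Jones' converse to Ocneanu's theorem \cite{Jon83b}. Since the given inclusion is arbitrary, there is no trivial model to compare them with. We replace it by an existentially closed model, an idea borrowed from model theory \cite{FGHS16}.

Two questions are left open. We do not decide whether amenability of the local categories is necessary for uniqueness. For factors, non-uniqueness is known for particular families, see e.g.\ \cite{BNP07,BV15}. We also do not describe which abstract planar algebras occur.

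The paper is organized as follows. In Section \ref{sec:cat} we attach $\R$ and the $\C_\omega$ to a category of bimodules. In Section \ref{sec:imp} we introduce the Polish space of isomorphisms implementing a tensor functor. We show in Section \ref{sec:fin} that it is non-empty when $\R$ has finite classes, and in Section \ref{sec:inn} that the unitary group then acts on it with dense orbits. Section \ref{sec:class} contains the classification and Section \ref{sec:conv} its converse.

\section{Rigid categories of bimodules}\label{sec:cat}

All von Neumann algebras have separable predual, and all Hilbert spaces are separable. We write $R$ for the hyperfinite $\II_1$ factor and $R_\infty=R\ovt B(\ell^2)$.

Let $\N$ be of type $\II_\infty$, with a fixed normal faithful semifinite trace $\Tr$. Write $Z(\N)=L^\infty(\Omega,\mu)$ and $\N=\int^\oplus\N_\omega\,d\mu$. We denote by $\Bim(\N)$ the tensor category of Hilbert $\N$-$\N$ bimodules, by $XY$ the Connes fusion of $X$ and $Y$, and by $S\otimes T$ the fusion of operators. The tensor unit is $\one=L^2\N$, and $\End(\one)=Z(\N)$. Associators, unitors and the tensor structures of functors are suppressed. We denote by $\cL(X)$ the commutant of the right action on $X$.

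A bimodule $X$ is \textbf{dualizable} if there are $\bar X$, $r\in\Hom(\one,X\bar X)$ and $\bar r\in\Hom(\one,\bar XX)$ with $(r^*\otimes1)(1\otimes\bar r)=1_X$ and $(\bar r^*\otimes1)(1\otimes r)=1_{\bar X}$. The Pimsner--Popa inequality \cite[Lem.~2.7]{LR97}, \cite[Lem.~8.18]{GL19} then gives
\begin{equation}\label{eq:PP}
T\le\|\bar r\|^2\,\big(r^*(T\otimes1)r\big)\otimes1_X,\qquad T\in\End(X)_+ .
\end{equation}

\begin{defi}
A \textbf{rigid category over $\N$} is a full subcategory $\C\subset\Bim(\N)$ of dualizable bimodules which contains $\one$ and is closed under fusion, conjugates, finite direct sums and subbimodules. We also require that it is generated by countably many objects under these operations.
\end{defi}

The left and right actions of $Z(\N)$ on $X$ generate an algebra $L^\infty(\Omega\times\Omega,\nu_X)$.

\begin{lem}
If $X$ is dualizable, then $\nu_X$ is carried by a Borel set $\supp X$ with finite horizontal and vertical sections. A Borel subset of $\supp X$ is $\nu_X$-null if and only if its first (equivalently, second) projection is $\mu$-null.
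\end{lem}

\begin{proof}
The map $f\mapsto r^*(f\otimes1)r$ is normal, positive and linear over the left action of $Z(\N)$. It is thus given by integration against measures $\nu_\omega$ of mass at most $\|r\|^2$. Apply \eqref{eq:PP} to a countable algebra of sets separating points. We get $\nu_\omega(\{\omega'\})\ge\|\bar r\|^{-2}$ for $\nu_X$-almost every $(\omega,\omega')$. This proves the claims for the first coordinate, and the second is symmetric.
\end{proof}

Hence $X=\int^\oplus X_{\omega,\omega'}\,d\nu_X$, where $X_{\omega,\omega'}$ is a non-zero $\N_\omega$-$\N_{\omega'}$ bimodule of finite index for $(\omega,\omega')\in\supp X$. Morphisms are the bounded measurable fields of morphisms of the fibers. The support of $XY$ is the composite of the supports, and the support of $\bar X$ is the inverse of that of $X$. So the supports of the words in a countable set of generators of $\C$ and their conjugates form a countable nonsingular equivalence relation $\R$ on $\Omega$.

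For a Borel subrelation $\cS\subset\R$, let $\C(\cS)$ consist of the objects supported in $\cS$. It is a rigid category over $\N$, generated by the objects $1_\cS X$, where $1_\cS\in\End(X)$ is the spectral projection and $X$ runs over the words above. The fibers $X_{\omega,\omega}$ of these words generate a rigid $C^*$-tensor category $\C_\omega\subset\Bim(\N_\omega)$, which has simple unit and countably many irreducible objects.

\begin{defi}
We call $\R$ the \textbf{relation} of $\C$ and the $\C_\omega$ its \textbf{local categories}. We say that $\C$ is \textbf{amenable} if $\R$ is amenable and almost every $\C_\omega$ is amenable.
\end{defi}

Amenability of $\C_\omega$ is meant in the usual sense \cite{Pop94,LR97,HI98}: the fusion matrix of each object $Y$ has norm equal to the intrinsic dimension $d(Y)$. Amenability of $\R$ is equivalent to each of the following conditions \cite{CFW81,Kai97}.
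\begin{itemize}
\item Up to a null set, $\R$ is an increasing union of Borel subrelations with finite classes.
\item (Reiter's condition.) There are measurable families of probability measures $m_{k,\omega}$ on the classes $[\omega]$ such that $\|m_{k,\omega}-m_{k,\omega'}\|_1\to0$ for almost every $(\omega,\omega')\in\R$.
\end{itemize}

We need one more datum. Embedding $X$ as a right module in $\ell^2\otimes L^2\N$ gives the canonical trace $\Tr_X$ on $\cL(X)$. Its restriction to the left action of $\N$ has the form
\[
\Tr_X(a)=\Tr(a\dim X),\qquad a\in\N_+,
\]
for a measurable function $\dim X\ge0$ on $\Omega$. If $X$ is dualizable, $\dim X$ is finite almost everywhere, because the fibers have finite index and the sections of $\supp X$ are finite. It is strictly positive on the left support of $X$.

\section{Models and implementations}\label{sec:imp}

Let $\C$ be a rigid category over $\N$.

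\begin{defi}
A \textbf{model} of $\C$ consists of an injective $\II_\infty$ algebra $\wt\N$ with a fixed trace and a fully faithful unitary tensor functor $\Phi:\C\to\Bim(\wt\N)$ such that $\dim\Phi(X)=\Phi(\dim X)$ for all $X\in\C$.
\end{defi}

Here $\Phi$ identifies $Z(\N)=\End(\one)$ with $Z(\wt\N)$.

\begin{defi}
An \textbf{implementation} of $\Phi$ consists of a trace-preserving isomorphism $\theta:\N\to\wt\N$ and unitaries $U_X:X\to\Phi(X)$, for $X\in\C$, such that:
\begin{enumerate}
\item[(i)] $U_X(a\xi b)=\theta(a)U_X(\xi)\theta(b)$, and $U_\one$ is the canonical unitary implementing $\theta$;
\item[(ii)] $U_YT=\Phi(T)U_X$ for $T\in\Hom(X,Y)$;
\item[(iii)] $U_{XY}=U_X\otimes U_Y$.
\end{enumerate}
We write $\Imp(\Phi)$ for the set of implementations, with the topology of strong$^*$ convergence of each $U_X$.
\end{defi}

By (ii) for $X=Y=\one$, the maps $\theta$ and $\Phi$ agree on the center. The set $\Aut(\C):=\Imp(\id_\C)$ is a topological group. If $\Imp(\Phi)$ is non-empty, $\Aut(\C)$ acts on it freely and transitively by composition. A unitary $w\in\N$ defines an element $\Ad w\in\Aut(\C)$ by $\xi\mapsto w\xi w^*$. These \textbf{inner} elements form a normal subgroup. The elements of its closure are called \textbf{approximately inner}.

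\begin{lem}\label{lem:polish}
$\Imp(\Phi)$ is a Polish space, possibly empty.
\end{lem}

\begin{proof}
By (ii), an implementation and the topology are determined by the $U_X$ for countably many $X$. So it suffices to check that the conditions are closed.

Let $(\theta_k,U^k)$ be implementations with $U^k_X\to U_X$ strongly$^*$ for all $X$. Then $U_\one$ carries $\N$ onto $\wt\N$ and preserves the positive cones. It is therefore the canonical unitary of an isomorphism $\theta$, and $\theta_k(a)\to\theta(a)$ strongly$^*$. Lower semicontinuity of the traces, applied to $\theta$ and to $\theta^{-1}$, shows that $\theta$ is trace-preserving. Conditions (i) and (ii) pass to the limit.

For (iii), take bounded vectors $\xi\in X$ and $\eta\in Y$, with associated operators $L_\xi$ and $R_\eta$ defined on $L^2\N$. The $U^k$ and $U$ preserve the norms of these operators, so
\[
\|U^k_X\xi\otimes U^k_Y\eta-U_X\xi\otimes U_Y\eta\|\le\|L_\xi\|\,\|U^k_Y\eta-U_Y\eta\|+\|U^k_X\xi-U_X\xi\|\,\|R_\eta\|\longrightarrow0. \qedhere
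\]
\end{proof}

\begin{rmk}\label{rmk:endo}
It is sometimes convenient to use endomorphisms. Choose generators $X_j$ of $\C$, closed under conjugation. Adding $\one$ to each, we may assume that both actions are faithful. Then $X_j$ is $L^2\N$ with the left action twisted by a normal unital injective endomorphism $\rho_j$. For a word $I$, let $\rho_I$ be the corresponding composite. Morphisms become intertwiners $t\in(\rho_I,\rho_J)\subset\N$, and $\Tr(\rho_I(a)t)=\Tr(a\dim(tX_I))$ for projections $t\in(\rho_I,\rho_I)$.

A model is given by endomorphisms $\wt\rho_j$ of $\wt\N$ and maps $t\mapsto\Phi(t)$. An implementation is a trace-preserving $\theta$ together with unitaries $u_j\in\wt\N$ such that
\begin{equation}\label{eq:cocycle}
u_j\,\theta(\rho_j(x))=\wt\rho_j(\theta(x))\,u_j,\qquad u_J\,\theta(t)=\Phi(t)\,u_I,
\end{equation}
for $x\in\N$ and $t\in(\rho_I,\rho_J)$. Here $u_\emptyset=1$ and $u_{jI}=\wt\rho_j(u_I)u_j$. The inner element $\Ad w$ corresponds to $u_j=\rho_j(w)w^*$.
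\end{rmk}

The following is Popa's theorem, in the form given by Tomatsu.

\begin{thm}[\cite{Pop95,Pop99,Tom21}]\label{thm:PT}
If $\N$ is the injective $\II_\infty$ factor and $\C$ is amenable, then every model of $\C$ has an implementation.
\end{thm}

In the language of \cite{Tom21}, $\C$ and its model are two free cocycle actions on $R_\infty$. The condition on $\dim$ says that they have the same modules. By \cite{MT09} they are centrally free and approximately unitarily equivalent. Hence they are cocycle conjugate through an approximately inner, in particular trace-preserving, automorphism.

\section{Relations with finite classes}\label{sec:fin}

In this section $\N$ is injective, $\C$ has amenable local categories, and $\Phi$ is a model of $\C$.

\begin{lem}\label{lem:trivial}
If $\R$ is the diagonal, then $\Phi$ has an implementation.
\end{lem}

\begin{proof}
By \cite{Con76} and the theory of direct integrals, we may identify both $\N$ and $\wt\N$ with $L^\infty(\Omega)\ovt R_\infty$, with the product trace, in such a way that $\Phi$ is the identity on the center. The endomorphisms of Remark \ref{rmk:endo} fix the center. They thus decompose into measurable fields $\rho_{j,\omega}$ and $\wt\rho_{j,\omega}$ of endomorphisms of $R_\infty$.

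Choose countably many intertwiners $t$ whose values span every $(\rho_{I,\omega},\rho_{J,\omega})$ for almost all $\omega$. The functor $\Phi$ is bijective, isometric and $L^\infty(\Omega)$-linear on each morphism space. Therefore, outside a null set, $t(\omega)\mapsto\Phi(t)(\omega)$ defines a model $\Phi_\omega$ of $\C_\omega$. Indeed, compatibility with products, adjoints, tensor products and $\dim$ amounts to countably many identities, each of which holds almost everywhere.

Consider the Polish space $P=\Aut(R_\infty,\Tr)\times\mathcal U(R_\infty)^{\mathbb N}$. Let $B\subset\Omega\times P$ be the set of $(\omega,\theta,(u_j))$ that satisfy \eqref{eq:cocycle} at $\omega$, for the chosen $t$ and for $x$ in a countable strongly$^*$ dense subset of the unit ball. Both sides of each equation are measurable in $\omega$ and continuous in $(\theta,(u_j))$. So $B$ is Borel after removing a null set of $\omega$. Its sections are non-empty by Theorem \ref{thm:PT}. The Jankov--von Neumann theorem \cite[Thm.~18.1]{Kec95} gives a measurable section, whose direct integral is an implementation of $\Phi$.
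\end{proof}

The next step is a Morita argument. It expresses the fact that a finite index extension is determined by its Q-system, cf.\ \cite[Thm.~7.5]{Gio21} and \cite{CHPJP22}.

\begin{prop}\label{prop:finite}
If $\R$ has finite classes, then $\Phi$ has an implementation.
\end{prop}

\begin{proof}
Let $z\in Z(\N)$ be the projection of a fundamental domain for $\R$. We can partition $\Omega$ into countably many invariant Borel sets, on each of which the support of a single object joins every point to its representative. Implementations on the pieces can be added up. We may therefore assume that there is $X=Xz\in\C$ on which $\N$ acts faithfully from the left and $z\N$ acts faithfully from the right. By \eqref{eq:PP} the element $r^*r$ is invertible, so there is a coisometry $e\in\Hom(X\bar X,\one)$.

The corner $z\C z$ is a rigid category over $z\N$ whose relation is the diagonal. By Lemma \ref{lem:trivial}, the restriction of $\Phi$ to it has an implementation $(\theta_0,V)$. We transport it to $\C$.

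\emph{Step 1.} Let $Q$ and $\wt Q$ be the commutants of the left actions on $X$ and on $\Phi(X)$. Put $A=\bar XX$ and $m=1\otimes e\otimes1\in\Hom(AA,A)$. The map $t\mapsto1_{\bar X}\otimes t$ is an isomorphism from $Q$ onto the set of left $z\N$-linear operators $T$ on $A$ such that
\[
T=m(1_A\otimes T)m^* .
\]
Its inverse is $T\mapsto(e\otimes1)(1_X\otimes T)(e^*\otimes1)$. This description of $Q$ only involves $z\C z$. So there is an isomorphism $\kappa:Q\to\wt Q$ with $V_A(1\otimes t)=(1\otimes\kappa(t))V_A$.

For any $W=zW\in\C$, put $m_W=1_W\otimes e\otimes1_X$. Then $1_W\otimes t=m_W(1_{WX}\otimes1_{\bar X}\otimes t)m_W^*$, and hence
\begin{equation}\label{eq:kappa}
V_{WX}(1_W\otimes t)=(1\otimes\kappa(t))V_{WX},\qquad t\in Q .
\end{equation}
In the same way, let $Q'$ be the commutant of the right action on $\bar X$. There is an isomorphism $\kappa'$ from $Q'$ onto the corresponding algebra for $\Phi(\bar X)$ such that
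\begin{equation}\label{eq:kappa2}
V_{\bar XW}(t'\otimes1_W)=(\kappa'(t')\otimes1)V_{\bar XW},\qquad t'\in Q',\ W=Wz\in\C .
\end{equation}

\emph{Step 2.} The commutants $\N$ of $Q$ and $\wt\N$ of $\wt Q$ are properly infinite. Thus $\kappa=\Ad a$ for a unitary $a:X\to\Phi(X)$, and $\Ad a$ restricts to an isomorphism $\theta:\N\to\wt\N$. The unitary $a$ is left $\theta$-linear and right $\theta_0$-linear.

Since $X$ is a Morita equivalence between $\N$ and $Q^{op}$, equation \eqref{eq:kappa} means that $V_{WX}=b_W\otimes a$ for a unique right $\theta$-linear unitary $b_W:W\to\Phi(W)$. Put $b=b_{\bar X}$. By \eqref{eq:kappa2} with $W=X$ we have $\kappa'=\Ad b$. Now use \eqref{eq:kappa2} with $W=YX$, and the Morita equivalence $\bar X$. For every $Y\in\C$ we get a unique $\theta$-bilinear unitary $U_Y:Y\to\Phi(Y)$ with
\[
V_{\bar XYX}=b\otimes U_Y\otimes a .
\]
As $V_A=b\otimes a$, the unitary $U_\one$ is the canonical one. Naturality of $U$ follows from that of $V$.

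\emph{Step 3.} Naturality of $V$ with respect to $m$ gives $U_\one e=\Phi(e)(a\otimes b)$. Naturality with respect to
\[
1\otimes e\otimes1:(\bar XYX)(\bar XY'X)\to\bar XYY'X
\]
then gives
\begin{align*}
U_{YY'}(1\otimes e\otimes1)&=(1\otimes\Phi(e)\otimes1)(U_Y\otimes a\otimes b\otimes U_{Y'})\\
&=(U_Y\otimes U_{Y'})(1\otimes e\otimes1).
\end{align*}
Since $e$ is surjective, $U_{YY'}=U_Y\otimes U_{Y'}$.

It remains to check that $\theta$ preserves the trace. The isomorphism $\theta_0$ does, so $\Ad a$ carries $\Tr_X$ to $\Tr_{\Phi(X)}$. Moreover $\theta=\Phi$ on the center, by naturality. For $x\in\N_+$ we obtain
\[
\Tr(x\dim X)=\Tr(\theta(x)\dim\Phi(X))=\Tr(\theta(x\dim X)).
\]
Since $0<\dim X<\infty$ almost everywhere, $\theta$ is trace-preserving.
\end{proof}

\section{Approximate innerness}\label{sec:inn}

The hypotheses of Proposition \ref{prop:finite} are stable under adjoining a commuting copy of $\ZZ$. This turns existence of implementations into a uniqueness statement.

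\begin{prop}\label{prop:inner}
Let $\N$ be injective. Assume that $\R$ has finite classes and that the local categories are amenable. Then every element of $\Aut(\C)$ is approximately inner.
\end{prop}

\begin{proof}
For $X\in\C$, let $X^R$ be the Hilbert space tensor product of $X$ and $L^2R$, a bimodule over $\N\ovt R$. These objects form a rigid category $\C^R$, and $X\mapsto X^R$ is a model of $\C$. Fix an approximately inner automorphism $\sigma$ of $R$ whose non-zero powers are outer. Let $g\in\Aut(\C)$.

\emph{Step 1: $g\otimes\sigma\in\Aut(\C^R)$ is approximately inner.} Write $g\otimes\sigma=(\beta,V)$ and $\id\otimes\sigma=(\beta',V')$.

Let $L$ be $L^2(\N\ovt R)$ with the right action twisted by $\beta$. For $Y\in\C^R$, we identify $YL$ with the Hilbert space $Y$ through $\eta\otimes x\mapsto\eta x$, and $LY$ with $Y$ through $x\otimes\eta\mapsto\beta^{-1}(x)\eta$. Then $V_Y$ is a unitary bimodule map $LY\to YL$, natural and multiplicative in $Y$. These maps make $(Y,k)\mapsto YL^k$ a unitary tensor functor on the product of $\C^R$ with the category of finite-dimensional $\ZZ$-graded Hilbert spaces.

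This functor is fully faithful, because $\sigma^k$ is outer for $k\neq0$. Its image $\mathcal D$ is a rigid category over $\N\ovt R$ with relation $\R$. The local categories of $\mathcal D$ are the products of $\C_\omega$ with the $\ZZ$-graded Hilbert spaces, so they are amenable.

The same construction applied to $(\beta',V')$ gives a bimodule $L'$, and $YL^k\mapsto YL'^k$ is a model of $\mathcal D$. It preserves $\dim$ since $\beta$ and $\beta'$ preserve the trace. By Proposition \ref{prop:finite} this model has an implementation $(\theta,U)$, which restricts to an element $h\in\Aut(\C^R)$.

The map $U_L$ is left $\theta$-linear, so $U_L=U_\one(\,\cdot\,)w$ for a unitary $w\in\N\ovt R$. With our identifications,
\[
U_{YL}\eta=(U_Y\eta)w,\qquad U_{LY}\eta=\beta'^{-1}(w)U_Y\eta .
\]
Naturality with respect to $V_Y:LY\to YL$ now reads $(U_YV_Y\eta)w=wV'_YU_Y\eta$. In other words,
\[
h\circ(g\otimes\sigma)=\Ad w\circ(\id\otimes\sigma)\circ h .
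\]
The element $\id\otimes\sigma$ is approximately inner, and the approximately inner elements form a normal subgroup. This proves Step 1. It follows that $g\otimes\id=(g\otimes\sigma)(\id\otimes\sigma)^{-1}$ is approximately inner as well.

\emph{Step 2: removal of $R$.} By Proposition \ref{prop:finite}, the model $X\mapsto X^R$ has an implementation. So we may assume that $\N=\N_0\ovt R$ and $\C=\C_0^R$.

Write $R=\bigotimes_{\mathbb N}M_2$ and choose isomorphisms $\psi_k:R\ovt R\to R$ with $\psi_k(x\otimes1)=x$ for $x\in M_2^{\otimes k}$. Then $\Psi_k=\id\otimes\psi_k$ implements the functor $X^R\mapsto X$ from $\C^R$ to $\C$, and $\Psi_k(\xi\otimes1)\to\xi$ for every $\xi\in X\in\C$. Therefore $\Psi_k(g\otimes\id)\Psi_k^{-1}\to g$ in $\Aut(\C)$. Each term is approximately inner by Step 1, hence so is $g$.
\end{proof}

\section{Amenable inclusions are determined by their standard invariant}\label{sec:class}

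\begin{thm}\label{thm:cat}
Let $\C$ be an amenable rigid category over an injective $\II_\infty$ algebra $\N$. Then every model $\Phi$ of $\C$ has an implementation. Moreover, every element of $\Aut(\C)$ is approximately inner.
\end{thm}

\begin{proof}
Write $\R=\bigcup_n\cS_n$ as an increasing union of subrelations with finite classes. Let $I_n$ be the space of implementations of the restriction of $\Phi$ to $\C(\cS_n)$. By Lemma \ref{lem:polish} and Propositions \ref{prop:finite} and \ref{prop:inner}, $I_n$ is a non-empty Polish space in which every orbit of $\mathcal U(\N)$ is dense. The restriction maps $I_{n+1}\to I_n$ are continuous and equivariant, so they have dense range.

Fix complete metrics on the $I_n$. Choose $x_n\in I_n$ inductively, so that the images of $x_{n+1}$ and $x_n$ in each of $I_1,\dots,I_n$ are at distance less than $2^{-n}$. The images in each $I_m$ converge, and the limits are compatible with restriction. We obtain an isomorphism $\theta$, and unitaries $U_X$ for $X\in\bigcup_n\C(\cS_n)$, satisfying the conditions of an implementation.

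For arbitrary $X\in\C$, the projections $p_n=1_{\cS_n}\in\End(X)$ increase to $1$, and so do the $\Phi(p_n)$. The unitaries $U_{p_nX}$ thus extend to a $\theta$-bilinear unitary $U_X:X\to\Phi(X)$. It is natural because morphisms commute with the $p_n$. It is multiplicative because the subspaces $(p_nX)(p_nY)\subset p_n(XY)$ have dense union in $XY$.

Finally, convergence in $\Aut(\C)$ can be tested on the subspaces $p_nX$. The last statement therefore follows from Proposition \ref{prop:inner}.
\end{proof}

We now turn to inclusions. We call $(\N\subset\M,E)$ an \textbf{admissible inclusion} if $\M$ is injective of type $\II_\infty$, the expectation $E$ has finite index, and $E$ preserves a normal faithful semifinite trace $\Tr$. Then $\N$ is injective of type $\II_\infty$ as well.

Let $X$ be $L^2\M$ as an $\N$-$\M$ bimodule, and regard it as a bimodule over $\N\oplus\M$. We have $\cL(X)=\M$, and $\cL(\bar X)=\M_1$ is the Jones extension. By \cite[Thm.~6.6]{Gio21}, $E$ determines a solution $r,\bar r$ of the conjugate equations with
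\begin{equation}\label{eq:E}
r^*(x\otimes1)r=E(x),\qquad\bar r^*(y\otimes1)\bar r=\widehat E(y),\qquad x\in\M,\ y\in\M_1 .
\end{equation}
Here $\widehat E$ is the dual operator-valued weight, so $r^*r=1$ and $\bar r^*\bar r=\Ind(E)$.

\begin{defi}
The \textbf{standard invariant} of $(\N\subset\M,E)$ is the rigid category $\C$ over $\N\oplus\M$ generated by $X$, together with $X,\bar X,r,\bar r$. An isomorphism of standard invariants is a unitary tensor equivalence that matches these four data.
\end{defi}

This is the same information as the planar algebra of the inclusion, that is, the higher relative commutants with the tangle operations defined by $r$ and $\bar r$.

\begin{lem}\label{lem:dim}
An isomorphism of standard invariants of admissible inclusions preserves $\dim$, for any choice of invariant traces.
\end{lem}

\begin{proof}
Call $c\in\Hom(\one,Y\bar Y)$ tracial if $\Tr_Y(x)=\Tr(c^*(x\otimes1)c)$ for all $x\in\cL(Y)_+$. By \eqref{eq:E}, both $r$ and $\bar r$ are tracial.

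If $c$ is tracial for $Y$, then for every right module $W$ we have
\[
\Tr_{WY}(x)=\Tr_W\big((1\otimes c^*)(x\otimes1)(1\otimes c)\big),\qquad x\in\cL(WY)_+ .
\]
This is the definition when $W=\one$, and it persists under amplifications and corners. Hence the composite solution $c$ attached to any alternating word $Y$ in $X$ and $\bar X$ is tracial. For a projection $p\in\End(Y)$ we get $\dim(pY)=c^*(p\otimes1)c$, which depends only on the standard invariant.
\end{proof}

\begin{thm}\label{thm:incl}
Let $(\N\subset\M,E)$ and $(\wt\N\subset\wt\M,\wt E)$ be admissible inclusions with given invariant traces, and let $\Phi$ be an isomorphism of their standard invariants. If these are amenable, there is a trace-preserving isomorphism $\psi:\M\to\wt\M$ such that $\psi(\N)=\wt\N$, $\psi E=\wt E\psi$, and $\psi$ agrees with $\Phi$ on $Z(\N)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:dim}, $\Phi$ is a model. Let $(\theta,U)$ be an implementation, given by Theorem \ref{thm:cat}. Then $\theta=\theta_\N\oplus\theta_\M$, and $U_X:L^2\M\to L^2\wt\M$ is left $\theta_\N$-linear and right $\theta_\M$-linear. So $\psi=\Ad U_X$ maps $\cL(X)=\M$ onto $\wt\M$, preserves the trace and extends $\theta_\N$. It intertwines $E$ and $\wt E$ because these are the trace-preserving expectations.
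\end{proof}

For an inclusion of $\II_1$ algebras, the standard invariant is by definition that of its tensor product with $B(\ell^2)$.

\begin{cor}\label{cor:II1}
Let $(\N\subset\M,\tau)$ and $(\wt\N\subset\wt\M,\wt\tau)$ be inclusions of injective $\II_1$ algebras with faithful normal tracial states. Assume that the trace-preserving expectations have finite index and amenable standard invariants. Then the two inclusions are isomorphic, traces included, if and only if there is an isomorphism of the standard invariants carrying $\tau|_{Z(\N)}$ to $\wt\tau|_{Z(\wt\N)}$.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, apply Theorem \ref{thm:incl} to the amplified inclusions. The projections $\psi(1\otimes e_{11})$ and $1\otimes e_{11}$ are finite, and their products with any central element of $\wt\N\ovt B(\ell^2)$ have equal traces. So they are unitarily equivalent in this algebra. Perturb $\psi$ by the corresponding unitary and restrict it to the corner.
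\end{proof}

Small index forces amenability, as it does for factors.

\begin{prop}\label{prop:four}
If $\Ind(E)\le4$, then the standard invariant is amenable.
\end{prop}

\begin{proof}
Put $Y=X\oplus\bar X$ and fix $\omega$ outside a suitable null set. For $x,y\in[\omega]$, let $D(x,y)=d(Y_{x,y})$ be the intrinsic dimension. The matrix $D$ is symmetric, and its non-zero entries are at least $1$.

The solution $r,\bar r$ decomposes into solutions for the fibers $Y_{x,y}$. Their squared norms $s(x,y)$ and $s(y,x)$ satisfy $s(x,y)s(y,x)\ge D(x,y)^2$, by minimality of the intrinsic dimension. The sum $\sum_ys(x,y)$ equals $1$ at points of the spectrum of $Z(\N)$, and equals $\Ind(E)(x)\le4$ at points of the spectrum of $Z(\M)$. The Cauchy--Schwarz inequality gives $\|D\|\le2$. By Perron--Frobenius theory there is $v>0$ on $[\omega]$ with $Dv\le2v$.

Let $\Gamma$ be the principal graph at $\omega$. Its vertices are the irreducible $\N_\omega$-$\N_x$ bimodules $W$ occurring in the fibers of the powers of $Y$, and its edges are given by fusion with $Y$. (Here $\N_x$ denotes the fiber of $\N\oplus\M$.) The positive function $F(W)=d(W)v(x)$ satisfies $\Gamma F\le2F$, so $\|\Gamma\|\le2$.

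A connected graph of norm at most $2$ is finite or is one of $A_\infty$, $A_{-\infty,\infty}$, $D_\infty$ \cite{GHJ89}. This applies first to the graph underlying $D$. The uniform measures on its balls satisfy Reiter's condition, so $\R$ is amenable.

It also applies to $\Gamma$. The ball of radius $k$ in $\Gamma$ has $O(k)$ vertices, and $F=O(k)$ on it, since $F$ is concave along each ray. The sum of $d(W)^2$ over the irreducible objects of $\C_\omega$ in this ball is thus $O(k^3)$. So $\C_\omega$ has subexponential growth and is amenable \cite{HI98}.
\end{proof}

Theorem \ref{thm:incl}, Corollary \ref{cor:II1} and Proposition \ref{prop:four} prove part (i) of the main theorem.

\section{Non-amenable relations}\label{sec:conv}

In this section $\C$ is any rigid category over an injective $\II_\infty$ algebra $\N$. No assumption is made on the local categories. We say that a model $\Phi$ has \textbf{property $(*)$} if every element of $\Aut(\Phi(\C))$ is approximately inner. This does not depend on the trace, since the automorphisms involved fix the center.

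\begin{prop}\label{prop:ec}
The category $\C$ has a model with property $(*)$.
\end{prop}

\begin{proof}
We use the language of Remark \ref{rmk:endo}. By an extension of a model $(\N_1,\rho_j)$ we mean an injective algebra $\N_2\supset\N_1$ with a trace and normal endomorphisms $\rho'_j$ such that:
\begin{enumerate}
\item[(a)] the inclusion is unital and trace-preserving, with expectation $F$;
\item[(b)] $\rho_j'$ extends $\rho_j$ and commutes with $F$;
\item[(c)] $(\rho'_I,\rho'_J)=(\rho_I,\rho_J)$ for all words $I,J$.
\end{enumerate}
An extension is again a model. Indeed $\Tr(\rho'_I(a)t)=\Tr(\rho_I(F(a))t)$ for $t\in(\rho_I,\rho_I)_+$, so $\dim$ is unchanged.

The inductive limit $\N_\infty$ of a chain of extensions $\N_1\subset\N_2\subset\cdots$ is an extension of each $\N_k$. To see this, let $F_k$ be the expectations of $\N_\infty$ onto $\N_k$. The endomorphisms extend normally by (b). If $t\in\N_\infty$ is an intertwiner, then so is every $F_k(t)$. Hence $F_k(t)\in\N_1$ for all $k$, and $t\in\N_1$.

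Next we show that every $(\alpha,(u_j))\in\Aut(\C)$ becomes inner in an extension, and likewise in any other model. Take $\sigma$ as in Section \ref{sec:inn} and form the injective algebra
\[
\N'=(\N\ovt R)\rtimes_{\alpha\otimes\sigma}\ZZ ,
\]
with canonical unitary $\lambda$. Put $\rho'_j=\rho_j\otimes\id$ on $\N\ovt R$ and $\rho_j'(\lambda)=u_j\lambda$. By the first equation in \eqref{eq:cocycle} this defines a normal endomorphism satisfying (b). By the second equation, the old intertwiners remain intertwiners. Every intertwiner in $\N'$ commutes with $R$, so it lies in $\N$, because the powers of $\sigma$ are outer. This gives (c). In this extension,
\begin{equation}\label{eq:lambda}
\lambda x\lambda^*=\alpha(x)\quad(x\in\N),\qquad\rho'_j(\lambda)\lambda^*=u_j .
\end{equation}

A problem over a model $\N_1$ consists of a rational $\varepsilon>0$, vectors $x_i,y_i,\zeta_i\in L^2\N_1$ and contractions $v_i\in\N_1$, for $i\le n$. A solution in an extension is a unitary $w$ with
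\[
\|wx_iw^*-y_i\|<\varepsilon,\qquad\|(\rho'_i(w)w^*-v_i)\zeta_l\|<\varepsilon,\qquad i,l\le n .
\]
We build a chain of extensions $\N=\N_1\subset\N_2\subset\cdots$. For each $k$ we fix countable dense subsets of $L^2\N_k$ and of the unit ball of $\N_k$, the latter in the strong topology. We arrange that every problem with data in these sets is examined at some stage $l\ge k$. If the problem examined at stage $l$ has a solution in some extension of $\N_l$, we let $\N_{l+1}$ be such an extension. Otherwise we put $\N_{l+1}=\N_l$.

Let $\N_\infty$ be the limit, and let $(\alpha,(u_j))$ be an automorphism of this model. Given $x_i,\zeta_i\in L^2\N_\infty$, the problem with $y_i=\alpha(x_i)$ and $v_i=u_i$ is solved exactly in an extension of $\N_\infty$, by \eqref{eq:lambda}. After an arbitrarily small change of its data, it becomes one of the examined problems, and it still has a solution in that extension. That extension extends every $\N_l$, so the problem was solved in $\N_\infty$.

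We obtain unitaries $w_k\in\N_\infty$ with $\Ad w_k\to\alpha$ on $L^2\N_\infty$ and $\rho_j(w_k)w_k^*\to u_j$ strongly. Thus $(\alpha,(u_j))$ is approximately inner.
\end{proof}

The second model is a Bernoulli shift over $\R$. Let $B_\omega=\bigotimes_{\omega'\in[\omega]}M_2$, with the product trace. This is a measurable field of injective factors, and $B_\omega=B_{\omega'}$ for $(\omega,\omega')\in\R$. Put
\[
\N^\sharp=\int^\oplus\N_\omega\ovt B_\omega\,d\mu,\qquad X^\sharp=\int^\oplus X_{\omega,\omega'}\otimes L^2B_\omega\,d\nu_X .
\]
Since the $B_\omega$ are factors, $X\mapsto X^\sharp$ is a model of $\C$.

\begin{prop}\label{prop:bern}
If the model $X\mapsto X^\sharp$ has property $(*)$, then $\R$ is amenable.
\end{prop}

\begin{proof}
Let $\gamma_\omega=\bigotimes_{[\omega]}\Ad\operatorname{diag}(1,-1)\in\Aut(B_\omega)$. Then $\id\otimes\gamma$ is an automorphism of the model. Suppose that it is the limit of $\Ad w_k$, for unitaries $w_k\in\N^\sharp$. We fix countably many objects $X$, including $\one$, whose supports cover $\R$. After passing to a subsequence we have, for these $X$ and almost every $(\omega,\omega')\in\supp X$,
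\begin{equation}\label{eq:conv}
\|w_k(\omega)(\xi\otimes b)-(\xi\otimes\gamma_\omega(b))w_k(\omega')\|\to0,\qquad\xi\in X_{\omega,\omega'},\ b\in B_\omega .
\end{equation}

The finite tensor products $s$ of Pauli matrices form an orthonormal basis of $L^2B_\omega$. Each $s$ has a finite support in $[\omega]$, which is empty only for $s=1$. Expand $w_k(\omega)=\sum_sw_{k,s}(\omega)\otimes s$ with $w_{k,s}(\omega)\in\N_\omega$. For $b=1$, equation \eqref{eq:conv} says
\begin{equation}\label{eq:coeff}
\sum_s\|w_{k,s}(\omega)\xi-\xi w_{k,s}(\omega')\|^2\to0 .
\end{equation}
For a unit vector $\xi$ in a left $\N_\omega$-module, let $p^\xi_k(s)=\|w_{k,s}(\omega)\xi\|^2$. For a unit vector in a right module, let $q_k^\xi(s)=\|\xi w_{k,s}(\omega)\|^2$. These are probability distributions on the Pauli basis.

We claim that $\|p_k^\xi-p_k^{\xi'}\|_1\to0$ for any two such vectors, and similarly for $q$. Let $a\in\N_\omega$ and $\zeta\in L^2\N_\omega$, and omit $\omega$ from the notation. Applying \eqref{eq:coeff} to $a\zeta$ and to $\zeta$ gives
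\[
\sum_s\|(w_{k,s}a-aw_{k,s})\zeta\|^2\to0 .
\]
Given any functions $f_k$ with $|f_k|\le1$, put $c_k=\sum_sf_k(s)w_{k,s}^*w_{k,s}$. These are contractions in $\N_\omega$. By the last display and the Cauchy--Schwarz inequality, $c_ka-ac_k\to0$ weakly. All weak cluster points of $(c_k)$ are therefore scalars, and $\langle c_k\xi,\xi\rangle-\langle c_k\xi',\xi'\rangle\to0$. Taking for $f_k$ the sign of $p_k^\xi-p_k^{\xi'}$ proves the claim for $p$. The proof for $q$ is symmetric.

Choose a measurable field of unit vectors $\zeta_\omega\in L^2\N_\omega$ and put $p_{k,\omega}=p_k^{\zeta_\omega}$. Let $\xi\in X_{\omega,\omega'}$ be a unit vector. Write $\approx$ when the $\ell^1$-distance tends to zero. The claim and \eqref{eq:coeff} give
\[
p_{k,\omega}\approx p_k^\xi\approx q_k^\xi\approx q_k^{\zeta_{\omega'}}\approx p_{k,\omega'} .
\]
So $\|p_{k,\omega}-p_{k,\omega'}\|_1\to0$ for almost every $(\omega,\omega')\in\R$.

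Now apply \eqref{eq:conv} with $\xi=\zeta_\omega$ and with $b$ an off-diagonal Pauli matrix at the site $\omega$, so that $\gamma_\omega(b)=-b$. The component along $b$ gives $w_{k,1}\zeta_\omega+\zeta_\omega w_{k,1}\to0$. Together with \eqref{eq:coeff}, this shows that $p_{k,\omega}(1)\to0$.

Finally define
\[
m_{k,\omega}=p_{k,\omega}(1)\,\delta_\omega+\sum_{s\ne1}p_{k,\omega}(s)\,u_s,
\]
where $u_s$ is the uniform measure on the support of $s$. These probability measures on $[\omega]$ satisfy Reiter's condition.
\end{proof}

\begin{thm}\label{thm:converse}
Let $(\N\subset\M,E)$ be an admissible inclusion whose relation is not amenable. Then there are two admissible inclusions with the same standard invariant as $(\N\subset\M,E)$ which are not isomorphic, even if the expectations and the traces are disregarded.
\end{thm}

\begin{proof}
Every model $\Phi$ of the standard invariant $\C$ comes from an admissible inclusion. Indeed, its algebra splits as $\wt\N\oplus\wt\M$. The right $\wt\M$-module $\Phi(X)$ is faithful and has properly infinite commutant, so it is isomorphic to $L^2\wt\M$. The left action gives an inclusion $\wt\N\subset\wt\M$.

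By \cite[Thm.~6.6, Rmk.~6.11]{Gio21}, the formula $\wt E(x)=\Phi(r)^*(x\otimes1)\Phi(r)$ defines a finite index expectation whose standard invariant is $\Phi(\C)$, with the solution $\Phi(r),\Phi(\bar r)$. The density of $\Tr|_{\wt\N}\circ\wt E$ with respect to the trace of $\wt\M$ is affiliated with $\wt\N'\cap\wt\M=\End(\Phi(X))$. It equals $1$ because $\Phi$ preserves $\dim$. So the inclusion is admissible.

The category generated by ${}_{\wt\N}L^2\wt\M_{\wt\M}$ depends only on the inclusion. Hence property $(*)$ is an invariant of $\wt\N\subset\wt\M$. It holds for the model of Proposition \ref{prop:ec}, and it fails for the model of Proposition \ref{prop:bern}.
\end{proof}

In type $\II_1$, apply the theorem to the amplified inclusion. Then cut each of the two new inclusions by a projection $p\in\wt\N$ with $\Tr(p\,\Phi(z))=\tau(z)$ for all $z\in Z(\N)$. The corners have the same standard invariant and the same trace on the center. They are not isomorphic, since their amplifications are not. This completes the proof of the main theorem.

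\begin{rmk}
The obstruction occurs even when all local categories are trivial. Take a free probability measure preserving action of the free group on two generators on $(\Omega_0,\mu)$. Let $\alpha_1,\alpha_2$ be the corresponding automorphisms of $\N=L^\infty(\Omega_0)\ovt R$, acting trivially on $R$. The inclusion $\{x\oplus\alpha_1(x)\oplus\alpha_2(x):x\in\N\}\subset M_3(\N)$ has index $9$, trivial local categories and a non-amenable relation. Its standard invariant is therefore not complete.
\end{rmk}

\end{document}
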